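\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill{\bf Q.E.D.}\par\medskip}
\newcommand{\UM}{{\mathcal U}(M)}
\newcommand{\Ho}{{\mathcal H}}
\newcommand{\vol}{\mathrm{vol}}

\title{\Large\bf Twistor spaces and Swann bundles of QKT manifolds\\
from the structure equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivanov and Minchev proved that the twistor space of a quaternionic K\"ahler
manifold with torsion (QKT manifold) has totally skew-symmetric Nijenhuis
tensor exactly when the Swann bundle carries a compatible HKT structure with
special homothety. We give a short direct proof of their theorem. On the
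$SO(3)$-bundle of admissible bases, each of the two conditions is read off
from a single formula, and the same three 2-forms appear in both formulas.
The integrability theorem for the twistor space and the Poon--Swann
correspondence are not used.
\\[4mm] {\bf Running title:} Twistor spaces and Swann bundles
\\[4mm] {\bf Keywords.} QKT, HKT, Swann bundle, Twistors, Gray--Hervella classes.
\end{abstract}

\section{Introduction and statement of the results}

Let $(M,g)$ be a Riemannian manifold of dimension $4n$ and let
$Q\subset End(TM)$ be a subbundle spanned locally by orthogonal almost complex
structures $J_1,J_2,J_3$ with $J_1J_2=-J_2J_1=J_3$. Such triples are the
admissible bases of $Q$. One calls $M$ a {\it QKT manifold} when it is equipped
with a metric connection $\nabla$ which preserves $Q$ and whose torsion is a
3-form of type (1,2)+(2,1) for every almost complex structure in $Q$. If the
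torsion is zero, $M$ is quaternionic K\"ahler (QK). An {\it HKT structure}
consists of a metric and a triple of integrable $J_\alpha$ as above, all parallel
for a connection with totally skew-symmetric torsion. Integrability forces this
torsion to have type (1,2)+(2,1). As in \cite{PS}, HKT metrics are allowed to be
indefinite.

Both geometries come from supersymmetric sigma models with Wess--Zumino term
\cite{HP,HOP}. Superconformal quantum mechanics leads to HKT manifolds with a
special homothety \cite{MiS}. Poon and Swann \cite{PS} showed that these have QKT
quotients, and recovered them from the quotients by means of the bundle $\UM$
of \cite{Sw}.

The twistor space $Z$ of $M$ carries metrics $h_c$, $c>0$, and two almost complex
structures $I_1$, $I_2$, which go back to \cite{AHS} and \cite{ES}. Their
Gray--Hervella classes \cite{GH} were studied in \cite{Mu} for 4-manifolds and in
\cite{AGI} for QK manifolds. Ivanov and Minchev \cite[Theorem 5.2]{IM} treated the
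QKT case. They showed that $(Z,h_c,I_2)$ is of class $G_1$ if and only if $\UM$ has
an HKT structure with special homothety. They also showed that $I_2$ is never
integrable, that $Z$ is semi-K\"ahler exactly when $M$ is balanced, and that the
quasi-K\"ahler classes occur only for zero torsion.

Their proof starts from the covariant derivatives of $I_1$, $I_2$ for the
Levi-Civita connection of $h_c$. It then uses the integrability of $I_1$
\cite{HOP}, trace identities derived from the curvature formulas of \cite{I}, and
\cite[Theorem 6.1, Remark 6.3]{PS}. The last results rest in turn on an auxiliary
torsion-free connection, the decomposition of its curvature, the integrability of
hypercomplex structures twisted by an instanton, and HKT potentials.

The purpose of this note is to prove all four assertions (Theorem~\ref{main})
without these tools. We work on the bundle of admissible bases, with the K\"ahler
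forms $\Phi_\alpha$ and the $Sp(1)$-curvature forms $\Omega_\alpha$. Formula
(\ref{nij}) expresses the Nijenhuis tensor of $I_2$ through the forms
$\Omega_\alpha-\lambda\Phi_\alpha$, where $\lambda$ is a constant. Formula
(\ref{dF}) does the same for the HKT equation on $\UM$. A polarization argument
(Lemma~\ref{polar}) shows that the two resulting conditions agree. From outside we
need only standard Hermitian geometry: the Bismut connection, the descriptions of
the Gray--Hervella classes, and the linear algebra of the Lefschetz operator.

We make explicit two conventions which are implicit in \cite{IM}. The HKT structure
on $\UM$ is one whose quotient is $M$, as in \cite[Remark 6.3]{PS}, and it determines
$c$. For $n=1$, the semi-K\"ahler assertion presupposes that $I_1$ is integrable.
Remarks 1 and 2 show that the theorem is false without these conventions.

The closest later work we know is that of Ivanov, Minchev and Zamkovoy \cite{IMZ}.
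They compute twistorial Nijenhuis tensors from Lie brackets and prove that $I_2$ is
non-integrable for any quaternionic connection, but they do not consider $h_c$ or
$\UM$. Differentiating the K\"ahler forms of $\UM$ by means of structure equations is
Swann's method in the QK case \cite{Sw}, and the metrics (\ref{G}) are those of
\cite{PS}. For the moving frame treatment of twistor spaces in dimension four, see
\cite{FZ} and the references there.

\section{QKT manifolds}

Throughout, $(\alpha,\beta,\gamma)$ is a cyclic permutation of $(1,2,3)$ and tensors
are extended complex multilinearly. We put $T(X,Y,W)=g(T(X,Y),W)$ for the torsion of
$\nabla$, $\Phi_\alpha=g(\cdot,J_\alpha\cdot)$, and $J^*\psi=\psi(J\cdot,J\cdot,J\cdot)$
for a 3-form $\psi$. With $\tau_\alpha=J_\alpha^*T$, the type condition on $T$ reads
\begin{equation}\label{tau}
\tau_\alpha(X,Y,W)=T(J_\alpha X,Y,W)+T(X,J_\alpha Y,W)+T(X,Y,J_\alpha W).
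\end{equation}
The torsion 1-form is given in an orthonormal basis by
\begin{equation}\label{t}
2t(X)=\sum_l T(J_\alpha X,e_l,J_\alpha e_l)=\sum_l\tau_\alpha(X,e_l,J_\alpha e_l).
\end{equation}
It is the same for all choices of $J_\alpha$ \cite{I}, and $M$ is {\it balanced} if $t=0$.

Let $p:S\to M$ be the principal $SO(3)$-bundle of admissible bases. The $J_\alpha$ are
globally defined endomorphisms of $p^*TM$, and the pulled-back connection satisfies
\begin{equation}\label{nablaJ}
\nabla J_\alpha=\omega_\gamma\otimes J_\beta-\omega_\beta\otimes J_\gamma ,
\end{equation}
where $\omega_1,\omega_2,\omega_3$ are the connection forms on $S$. Their common kernel
is the horizontal distribution $\Ho\cong p^*TM$. We denote by $v_1,v_2,v_3$ the dual
vertical fields. Forms on $p^*TM$, such as $\Phi_\alpha$ and $\tau_\alpha$, are regarded
as horizontal forms on $S$, and we omit $p_*$ in the arguments of these forms and of $g$.
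For vector fields $U,V$ on $S$ we have
\begin{equation}\label{tors}
p_*[U,V]=\nabla_Up_*V-\nabla_Vp_*U-T(p_*U,p_*V).
\end{equation}
The structure equations of $S$ are
\begin{equation}\label{str}
d\omega_\alpha=\Omega_\alpha-\omega_\beta\wedge\omega_\gamma,\qquad
d\Phi_\alpha=\omega_\gamma\wedge\Phi_\beta-\omega_\beta\wedge\Phi_\gamma+\tau_\alpha .
\end{equation}
The second one follows from (\ref{nablaJ}) and (\ref{tau}), since by (\ref{tors})
$d\Phi_\alpha(U,V,W)$ is the cyclic sum of
$(\nabla_U\Phi_\alpha)(V,W)+\Phi_\alpha(T(U,V),W)$. The first one defines
$\Omega_\alpha$. Differentiating (\ref{nablaJ}) gives
$[R,J_\alpha]=\Omega_\gamma J_\beta-\Omega_\beta J_\gamma$ for the curvature $R$ of
$\nabla$. Hence $n\Omega_\alpha$ is the Ricci form
$\frac12\sum_l g(R(\cdot,\cdot)e_l,J_\alpha e_l)$. In particular, $\Omega_\alpha$ is
horizontal and depends linearly on $J_\alpha$.

From now on, types refer to $J_1$ unless another structure is named. Set
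$$
\theta=\omega_2+i\omega_3,\qquad J_\pm=J_2\pm iJ_3,\qquad \Phi_+=\Phi_2+i\Phi_3,
$$
and define $\Omega_+$, $\tau_+$, etc.\ in the same way. The kernel and the image of $J_+$
both equal $T^{0,1}$, and those of $J_-$ both equal $T^{1,0}$. Thus $\Phi_+$ is a
(2,0)-form with kernel $T^{0,1}$. From (\ref{str}) we get
\begin{equation}\label{cstr}
d\theta=-i\omega_1\wedge\theta+\Omega_+,\qquad
d\Phi_+=-i\omega_1\wedge\Phi_++i\theta\wedge\Phi_1+\tau_+ .
\end{equation}

\begin{lem}\label{basic}
The form $\tau_+$ has type (2,1). If $U,V,W$ are complex vector fields on $S$ whose
projections have type (1,0), then
\begin{equation}\label{br}
-4g([U,V],W)=\bar\theta(U)\Phi_+(V,W)+\bar\theta(V)\Phi_+(W,U).
\end{equation}
\end{lem}
\Proof Recall that $T$ vanishes on three vectors of the same type. Since $J_2$ and $J_3$
exchange the types, $\tau_+=J_2^*T+iJ_3^*T$ has no (3,0)-part. If $Y,Y'$ have type (0,1),
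then (\ref{tau}) gives $\tau_+(X,Y,Y')=T(J_+X,Y,Y')=0$ for all $X$. This proves the first
claim.

Differentiate $J_1p_*V=ip_*V$ and pair the result with $W$. This gives
$g((\nabla_UJ_1)V,W)=2i\,g(\nabla_Up_*V,W)$. By (\ref{nablaJ}) we have
$2i\nabla J_1=\theta\otimes J_--\bar\theta\otimes J_+$, so
$-4g(\nabla_Up_*V,W)=\bar\theta(U)\Phi_+(V,W)$. Now (\ref{br}) follows from (\ref{tors}),
because $T(U,V,W)=0$. \QED

The next criterion is due to Grantcharov and Poon \cite{GP} for hypercomplex manifolds.
That integrability need not be assumed in the HKT equations is known from \cite{MS}; the
argument for it below is Hitchin's \cite{Hi}.

\begin{lem}\label{hkt}
An almost hyperhermitian structure of any signature, with K\"ahler forms $F_\alpha$, is HKT
if and only if $d(F_\beta+iF_\gamma)$ has type (2,1) with respect to $J_\alpha$ for
$\alpha=1,2,3$.
\end{lem}
\Proof For an HKT structure the connection forms vanish in the parallel basis, so
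$dF_+=\tau_+$. This has type (2,1) by Lemma~\ref{basic}, whose proof does not use the
signature. The other two cases are the same.

Conversely, for (0,1)-fields $U,V$ we have $0=dF_+(U,V,\cdot)=-F_+([U,V],\cdot)$. So
$[U,V]$ has type (0,1) and $J_1$ is integrable. Likewise $J_2$ and $J_3$ are integrable.
Therefore $J_\alpha$ is parallel for its Bismut connection, the metric connection with
torsion $-J_\alpha^*dF_\alpha$ \cite{Bi}. The operator $J_\alpha^*$ multiplies its own
(2,1)-forms by $i$, whence $J_\alpha^*dF_\beta=-dF_\gamma$. Applying $J_\gamma^*$ and using
$J_\alpha J_\gamma=-J_\beta$, we find $J_\beta^*dF_\beta=J_\gamma^*dF_\gamma$. Thus the three
Bismut connections coincide. \QED

\section{Curvature of a QKT manifold}

For a real constant $\lambda$ we put
$$E_\alpha=\Omega_\alpha-\lambda\Phi_\alpha .$$
These forms are the values $E(J_\alpha)$ of a linear bundle map $E:Q\to\Lambda^2T^*M$.

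\medskip\noindent
{\bf Definition.} {\em We say that $M$ satisfies $(C_\lambda)$ if all values of $E$ have
type (1,1) with respect to every almost complex structure in $Q$.}

\begin{lem}\label{polar}
Condition $(C_\lambda)$ holds if and only if $E_+^{2,0}=0$ at every point of $S$.
\end{lem}
\Proof Only the `if' part needs proof. Fix an admissible basis and put
$$K(z)=J_++2zJ_1-z^2J_-,\qquad z\in{\bf C}.$$
This is a non-zero null vector of $Q\otimes{\bf C}$, so its real and imaginary parts are
orthogonal and of equal length. Hence $K(z)$ is a positive multiple of $J'_+$ for some
admissible basis $(J'_\alpha)$, and $\overline{K(z)}$ takes values in the (1,0)-space of
$J_1'$. The hypothesis gives, for any tangent vectors $X,Y$,
$$E(K(z))\bigl(\overline{K(z)}X,\overline{K(z)}Y\bigr)=0 .$$
The left side is a polynomial in $z$ and $\bar z$, so all its coefficients vanish. The terms
free of $\bar z$ show that $E(J_+)$, $E(J_1)$ and $E(J_-)$ vanish on $(J_-X,J_-Y)$. Thus the
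real forms $E_\alpha$ have no (2,0)-part, and so have type (1,1), with respect to the
arbitrarily chosen $J_1$. \QED

The rest of this section is needed only for the semi-K\"ahler assertion. Let
$\vol=\Phi_\alpha^{2n}/(2n)!$, which is the pull-back of the volume form of $M$. Put
$$\Psi_\alpha=*\Phi_\alpha=\frac{\Phi_\alpha^{2n-1}}{(2n-1)!},\qquad
\Omega_\alpha\wedge\Psi_\beta=m_{\alpha\beta}\,\vol .$$
As $*$ is linear, the $\Psi_\alpha$ vary along the fibres of $S$ in the same way as the
$\Phi_\alpha$. Therefore (\ref{str}) gives
\begin{equation}\label{dPsi}
d\Psi_\alpha=\omega_\gamma\wedge\Psi_\beta-\omega_\beta\wedge\Psi_\gamma+\sigma_\alpha,\qquad
\sigma_\alpha=\tau_\alpha\wedge\frac{\Phi_\alpha^{2n-2}}{(2n-2)!}.
\end{equation}
A 3-form is annihilated by $\Phi_\alpha^{2n-2}$ exactly when it is primitive, i.e.\ trace-free.
By (\ref{t}), $\sigma_\alpha=0$ if and only if $t=0$.

\begin{pro}\label{trace}
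Suppose that $n>1$, or that $n=1$ and $\Omega_+^{0,2}=0$. If $M$ is balanced, then
$m_{\alpha\beta}=0$ for all $\alpha\ne\beta$.
\end{pro}
\Proof We first show that $\Omega_+^{0,2}=0$ also for $n>1$. (This is
\cite[Theorem 5.1]{IM}, deduced there from the integrability of $I_1$.) Apply $d$ to the second
equation in (\ref{cstr}) and restrict to $\Ho$:
$$i\,\Omega_+\wedge\Phi_1=i\,\Omega_1\wedge\Phi_+-d\tau_+ .$$
By the conjugate of (\ref{br}), the bracket of two horizontal (0,1)-fields has projection of
type (0,1). Since $\tau_+$ has type (2,1), it follows that $d\tau_+|_\Ho$ has no (1,3)-part.
Neither has $\Omega_1\wedge\Phi_+$. Hence $\Omega_+^{0,2}\wedge\Phi_1=0$, and multiplication by
$\Phi_1$ is injective on 2-forms when $n>1$.

The bilinear scalar product pairs $\Phi_+$ only with (0,2)-forms, so
$\Omega_+\wedge\Psi_+=0$. The imaginary part of this equation is $m_{23}+m_{32}=0$. On the other
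hand, $t=0$ gives $d\Psi_1=\omega_3\wedge\Psi_2-\omega_2\wedge\Psi_3$. Applying $d$ and
restricting to $\Ho$, we obtain $m_{32}-m_{23}=0$. So $m_{23}=m_{32}=0$, and we conclude by
permuting the basis cyclically. \QED

\section{Twistor space and Swann bundle of a QKT manifold}

The twistor space $Z$ is the bundle of almost complex structures in $Q$. The connection splits
$T_JZ$ into a horizontal part, isomorphic to the tangent space of $M$, and the vertical part
$J^\perp\subset Q$. Both $I_1$ and $I_2$ act as $J$ on the horizontal part. On the vertical part,
$I_1K=JK=-I_2K$. The metric $h_c$ of \cite{IM} makes the two parts orthogonal, equals $g$
horizontally, and gives the vertical vector $[A,J]$, $A\in J^\perp$, the squared length
$c^2\,\mathrm{tr}(AA^t)$. So it is $nc^2$ times the unit round metric on each fibre.

We pull everything back by the submersion $J_1:S\to Z$. By (\ref{nablaJ}), the vertical part of
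its differential is $\omega_3J_2-\omega_2J_3$. Hence $\theta$ has type (1,0) for $I_1$ and type
(0,1) for $I_2$. The metric and the K\"ahler forms $\varpi_j=h_c(\cdot,I_j\cdot)$ become
\begin{equation}\label{hc}
h_c=g+nc^2(\omega_2^2+\omega_3^2),\qquad
\varpi_j=\Phi_1+(-1)^jnc^2\,\omega_2\wedge\omega_3,\quad j=1,2.
\end{equation}
Let $N(U,V,W)=h_c([I_2U,I_2V]-[U,V]-I_2[I_2U,V]-I_2[U,I_2V],W)$ be the Nijenhuis tensor of $I_2$.
As on any almost Hermitian manifold, it vanishes unless its three arguments have the same type,
and it equals $-4h_c([U,V],W)$ on (1,0)-fields.

\begin{pro}\label{twistor}
Let $\lambda=1/(2nc^2)$. On vectors of type (1,0) for $I_2$ we have
\begin{equation}\label{nij}
N(U,V,W)=(\bar\theta\wedge\Phi_+)(U,V,W)+2nc^2\,E_+(U,V)\,\bar\theta(W).
\end{equation}
The tensor $N$ is totally skew-symmetric if and only if $(C_\lambda)$ holds.
\end{pro}
\Proof Lift three (1,0)-fields to fields $U,V,W$ on $S$. The lifts are annihilated by $\theta$ and
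their projections to $M$ have type (1,0). By (\ref{cstr}),
$\theta([U,V])=-d\theta(U,V)=-\Omega_+(U,V)$. Since
$\omega_2^2+\omega_3^2=\frac12(\theta\otimes\bar\theta+\bar\theta\otimes\theta)$, we get
$$N(U,V,W)=-4g([U,V],W)+2nc^2\,\Omega_+(U,V)\,\bar\theta(W).$$
Substituting (\ref{br}) yields (\ref{nij}). Thus $N$ is totally skew-symmetric exactly when the last
term of (\ref{nij}) is. That term vanishes for vertical $U$, so if it is totally skew-symmetric it
also vanishes for vertical $W$. This means $E_+^{2,0}=0$, in which case the term is zero. Now apply
Lemma~\ref{polar}. \QED

The Swann bundle has fibre ${\bf H}^*/\{\pm1\}=SO(3)\times{\bf R}_{>0}$, so that
$\UM=S\times{\bf R}$. We use the coordinate $r=\log|x|^2$, $x\in{\bf H}^*$, on the second factor,
put $\xi=\partial/\partial r$, and identify $S$ with $S\times\{0\}$. The natural almost hypercomplex
structure of $\UM$ \cite{Sw,PS} is the tautological one on $\Ho$ and is given on the fibres by
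$$J_\alpha\xi=-v_\alpha,\qquad J_\alpha v_\beta=v_\gamma .$$
We do not assume that it is integrable. The forms $\theta$ and $\zeta=dr-i\omega_1$ have type (1,0)
for $J_1$.

The field $\xi$ is a {\it special homothety} of a hyperhermitian metric $G$ \cite{PS} if, for some
constants $a,b$,
$$L_\xi G=aG,\qquad L_{J_\alpha\xi}G=0,\qquad L_{J_\alpha\xi}J_\alpha=0,\qquad
L_{J_\alpha\xi}J_\beta=bJ_\gamma .$$
The quotient in \cite[\S4]{PS} is formed on a level set of $G(\xi,\xi)$. The orthogonal complement of
the fibres provides both the metric of the quotient and its connection on $Q$. Asking that this
construction return $M$ therefore amounts to the following.

\medskip\noindent
{\bf Definition.} {\em A hyperhermitian metric $G$ on $\UM$ with special homothety $\xi$ {\bf lies over}
$M$ if, along $S$, the function $G(\xi,\xi)$ is a constant $k$, the distribution $\Ho$ is orthogonal
to the fibres, and $G|_\Ho=g$.}

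\begin{pro}\label{swann}
The metrics with special homothety lying over $M$ are exactly
\begin{equation}\label{G}
G_{a,k}=e^{ar}\bigl(g+k(dr^2+\omega_1^2+\omega_2^2+\omega_3^2)\bigr),\qquad a\in{\bf R},\quad k\ne0 .
\end{equation}
The structure $(G_{a,k},J_\alpha)$ is HKT if and only if $(C_\lambda)$ holds with $\lambda=(a+1)/(2k)$.
\end{pro}
\Proof For a hyperhermitian metric the vectors $\xi,J_1\xi,J_2\xi,J_3\xi$ are orthogonal and of equal
length. This gives (\ref{G}) along $S$, and $L_\xi G=aG$ gives it everywhere. Conversely, $G_{a,k}$ is
hyperhermitian, satisfies $L_\xi G_{a,k}=aG_{a,k}$, and has K\"ahler forms
$$F_\alpha=e^{ar}\bigl(\Phi_\alpha+k(dr\wedge\omega_\alpha-\omega_\beta\wedge\omega_\gamma)\bigr).$$
By Cartan's formula and (\ref{str}), $L_{v_\alpha}$ sends $(\omega_\alpha,\omega_\beta,\omega_\gamma)$ to
$(0,\omega_\gamma,-\omega_\beta)$. It acts in the same way on the $\Phi$'s, hence on the $F$'s, and it
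annihilates $G_{a,k}$. So $\xi$ is a special homothety, with $b=-1$.

We have $F_+=e^{ar}(\Phi_++k\,\zeta\wedge\theta)$ and $d\zeta\wedge\theta=-i\Omega_1\wedge\theta$.
Thus (\ref{cstr}) gives
$$e^{-ar}dF_+=(a\,dr-i\omega_1)\wedge(\Phi_++k\,\zeta\wedge\theta)-k\,\zeta\wedge\Omega_+
+i\theta\wedge(\Phi_1-k\Omega_1)+\tau_+ .$$
Here $a\,dr-i\omega_1=\frac{a+1}2\zeta+\frac{a-1}2\bar\zeta$. The forms $\bar\zeta\wedge F_+$,
$\theta\wedge\Phi_1$ and $\tau_+$ have type (2,1). With $\lambda=(a+1)/(2k)$ we are left with
\begin{equation}\label{dF}
dF_+\equiv-ke^{ar}\,(\zeta\wedge E_++i\theta\wedge E_1)\qquad\mbox{modulo (2,1)-forms.}
\end{equation}
The (1,0)-forms $\zeta,\theta$ are independent on the fibres, while $E_+,E_1$ are horizontal. So $dF_+$
has type (2,1) if and only if $E_+$ and $E_1$, equivalently $E_1,E_2,E_3$, have type (1,1) for $J_1$.
As $J_1$ runs over all of $Z$, this is $(C_\lambda)$. Cyclic permutation of the indices leads to the
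same condition, and Lemma~\ref{hkt} completes the proof. \QED

\section{Almost Hermitian geometry of $(Z,h_c,I_j)$}

We use the following descriptions from \cite{GH}. An almost Hermitian manifold of dimension $4n+2$ with
K\"ahler form $\varpi$ is of class $G_1$ when its Nijenhuis tensor is a 3-form. It is semi-K\"ahler when
$\varpi$ is coclosed, i.e.\ $d(\varpi^{2n})=0$, and quasi-K\"ahler when $d\varpi$ has type (3,0)+(0,3).
K\"ahler, almost K\"ahler and nearly K\"ahler manifolds are quasi-K\"ahler.

\begin{thm}[Ivanov--Minchev]\label{main}
Let $M$ be a QKT manifold of dimension $4n$, let $Z$ be its twistor space, and let $c>0$.
\begin{itemize}
\item[a)] The Nijenhuis tensor of $I_2$ vanishes nowhere. In particular, $I_2$ is not integrable.
\item[b)] $(Z,h_c,I_2)$ is of class $G_1$ if and only if $\UM$ has an HKT structure with special
homothety lying over $M$, with constants related by $k=nc^2(a+1)$. In that case there is one for every
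$a\neq-1$, and it is positive definite for $a>-1$.
\item[c)] If $n=1$, assume that $I_1$ is integrable. Then, for $j=1$ as well as for $j=2$,
$(Z,h_c,I_j)$ is semi-K\"ahler if and only if $M$ is balanced.
\item[d)] If one of the spaces $(Z,h_c,I_j)$ is quasi-K\"ahler, in particular if it is K\"ahler, almost
K\"ahler or nearly K\"ahler, then $T=0$ and $M$ is QK.
\end{itemize}
\end{thm}
\Proof For a), take $U\ne0$ vertical and $V,W$ horizontal in (\ref{nij}). Then
$N(U,V,W)=\bar\theta(U)\Phi_+(V,W)$, which is non-zero for suitable $V,W$.

For b), the relation $k=nc^2(a+1)$ says that $(a+1)/(2k)=1/(2nc^2)$. By Propositions~\ref{twistor}
and~\ref{swann}, each side of b) is equivalent to $(C_\lambda)$ for this common value $\lambda$, whatever
the choice of $a\ne-1$. The metric (\ref{G}) is positive definite when $k>0$.

For c), (\ref{hc}) gives $\varpi_j^{2n}/(2n)!=\vol+(-1)^jnc^2\,\Psi_1\wedge\omega_2\wedge\omega_3$. The form
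$\vol$ is closed, and by (\ref{str}) and (\ref{dPsi})
\begin{equation}\label{semi}
d(\Psi_1\wedge\omega_2\wedge\omega_3)=\sigma_1\wedge\omega_2\wedge\omega_3
+\vol\wedge(m_{21}\omega_3-m_{31}\omega_2).
\end{equation}
So $(Z,h_c,I_j)$ is semi-K\"ahler if and only if $t=0$ and $m_{21}=m_{31}=0$ on $S$. By
Proposition~\ref{trace}, the first condition implies the second. The proposition also applies when $n=1$,
because the integrability of $I_1$ gives $\Omega_+(U,V)=-\theta([U,V])=0$ for lifts $U,V$ of horizontal
(0,1)-fields on $Z$.

For d), (\ref{hc}) and (\ref{str}) show that $d\varpi_j$ restricts to $\tau_1=J_1^*T$ on $\Ho$. This form
has type (1,2)+(2,1). If $d\varpi_j$ has type (3,0)+(0,3), then $T=0$, so the Levi-Civita connection is
$\nabla$ and preserves $Q$. \QED

\noindent
{\bf Remark 1.} In b), the HKT structure has to be tied both to $c$ and to $M$. Since $\Phi_2$ is not of type
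(1,1) for $J_1$, condition $(C_\lambda)$ holds for at most one $\lambda$. Hence at most one $c$ gives a $G_1$
structure, whereas $\UM$ does not depend on $c$. Next, let $M={\bf H}^n$ be flat, with $Q$ spanned by left
multiplication by the imaginary units. The map $(y,x)\mapsto(xy,x)$ identifies the hypercomplex manifold
$\UM={\bf H}^n\times({\bf H}^*/\{\pm1\})$ with an open subset of ${\bf H}^{n+1}/\{\pm1\}$, and $2\xi$ with the
Euler field. The flat metric of ${\bf H}^{n+1}$ is thus an HKT metric on $\UM$ with special homothety. It does
not lie over $M$, and no $(Z,h_c,I_2)$ is of class $G_1$, because $\Omega_\alpha=0$.

\medskip\noindent
{\bf Remark 2.} Parts a), b) and d) hold for $n=1$ with no further assumption. In c) the assumption is
necessary; the trace identity behind c) in \cite{IM} is established there for $n>1$. Indeed, every oriented
Riemannian 4-manifold is a balanced QKT manifold with $T=0$ and $Q\cong\Lambda^2_+$. Up to a constant factor,
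$(m_{\alpha\beta})$ is the $\Lambda^2_+$-block of its curvature operator. By (\ref{semi}), $Z$ is semi-K\"ahler
exactly when this block is scalar. This is the condition $W^+=0$, which is equivalent to the integrability of
$I_1$ \cite{AHS}; compare \cite{Mu}.

\end{document}
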